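\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{\bf Remark}

\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Free actions that extend, but not to handlebodies]{Free actions that extend, but not to handlebodies:\\ a proof by counting loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hidalgo's theorem, which produces free actions of finite groups on closed orientable surfaces that extend to a compact $3$-manifold but to no handlebody. The obstruction is a count of loops, and it needs neither Kleinian groups nor the equivariant loop theorem. The same count gives an explicit example of order $32$, the least possible order when the quotient surface has genus two.
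\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%
\section{Introduction}
Let a finite group $G$ act on a closed orientable surface $S$ by orientation-preserving homeomorphisms. The action {\it extends} if it is the restriction of an action of $G$ on a compact orientable $3$-manifold with boundary $S$. It {\it extends to a handlebody} if that manifold may be taken to be a handlebody.

Free actions of abelian and of dihedral groups extend to handlebodies \cite{H94,RZ}, and those of alternating and of symmetric groups extend \cite{DS}. On the other hand, Samperton \cite{Samperton} found free actions that do not extend at all. Reni and Zimmermann \cite{RZ} constructed free actions that extend to no handlebody, and they left open whether an action of this kind can extend to some other manifold. Hidalgo \cite[Theorem 5 and Corollary 3]{Hidalgo} proved that it can.

Hidalgo's proof has two halves. To exclude handlebodies, he represents the action by a virtual Schottky group and applies his structure theorem for these groups, which is formulated through the Klein--Maskit combination theorems. To obtain an extension, he combines a fiber product, a Sylow reduction for the Bogomolov multiplier \cite{BMP} and Samperton's extension theorem.

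In this paper we prove the same statements (Theorem \ref{main} and Corollary \ref{exist}) without quoting any of these results. Beyond covering spaces and elementary group theory, we use only the three textbook facts in Section \ref{Sec:facts}.

The main idea is the following. Suppose that $G$ acts freely and that $R=S/G$ has genus two, so that $S$ has genus $|G|+1$. If the action extends to a handlebody, then the boundary of the universal cover of that handlebody is a planar Galois cover of $R$. Its shortest homology generators are disjoint, so they project to at most three simple loops on $R$. The loops of $S$ lying over these three must span the classes of $|G|+1$ independent meridians. But if $|G|$ is odd and none of the three has trivial monodromy, then at most $|G|/3$ loops lie over each of them. That is one loop too few.

This count is what replaces the structure theorem. The existence of the disjoint loops is a weak form of Maskit's planarity theorem \cite{Maskit} and of the equivariant loop theorem \cite{MY}. We prove it directly, by the classical exchange of arcs between shortest homology generators (compare \cite{Gromov}). For the other half we claim no new idea: we run the transfer argument directly on the toral classes of \cite{Samperton}, so that Bogomolov multipliers, fiber products and classifying spaces of branched covers drop out.

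The proof ends with Section \ref{Sec:main}. In Section \ref{Sec:example} we apply the count to a variant of a homomorphism of Livingston \cite{Livingston}, and obtain an example in which both the group and the $3$-manifold are explicit. It answers a question from \cite[Section 6]{Hidalgo}.

Hidalgo \cite{Hidalgo} also reports that Boggi, Samperton and Segovia can obtain examples by other methods. We know their work only through that report.

%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Free actions with quotient of genus two}
Throughout, $R$ is a closed oriented surface of genus two,
$$F=\pi_{1}(R)=\langle x_{1},y_{1},x_{2},y_{2}: [x_{1},y_{1}][x_{2},y_{2}]=1\rangle, \qquad [u,v]=uvu^{-1}v^{-1},$$
and ${\rm Aut}^{+}(F)$ is the group of automorphisms of $F$ that come from orientation-preserving homeomorphisms of $R$.

A homomorphism $\theta$ from $F$ onto a finite group $G$ defines a Galois covering $S \to R$, and so a free action of $G$ on a surface $S$ of genus $|G|+1$. We call it {\it the action of $\theta$}. For a simple loop $\alpha \subset R$, the element $\theta(\alpha)$ is defined up to conjugation and inversion. If it has order $n$, then exactly $|G|/n$ loops of $S$ lie over $\alpha$.

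\subsection{Three standard facts}\label{Sec:facts}
\begin{enumerate}[label=(F\arabic*),leftmargin=28pt]
\item On a closed hyperbolic surface, every homotopically non-trivial loop is freely homotopic to a closed geodesic of no greater length. Only finitely many closed geodesics have length below a given bound \cite[Section 1.6]{Buser}.

\item Every essential simple loop on $R$ is carried by an orientation-preserving homeomorphism to a loop representing $x_{1}$ or $[x_{1},y_{1}]$. Every family of disjoint, pairwise non-isotopic, essential simple loops on $R$ is part of a pants decomposition, which consists of three loops \cite{FM}.

\item Oriented bordism and integral homology agree in dimension two \cite{CF}. In particular, if two maps from closed oriented surfaces to a CW complex represent the same homology class, then they extend to a map on a compact oriented $3$-manifold bounded by the two surfaces. The surfaces need not be connected.
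\end{enumerate}

\subsection{Constructing extensions}
The next lemma is the geometric content of the ``if'' half of part (2) of the theorem in \cite{Samperton}.

\begin{lemm}\label{fill}
Let $W$ be a compact connected orientable $3$-manifold whose boundary consists of $R$ and of tori. If $\theta:F \to G$ factors through $F \to \pi_{1}(W)$, then the action of $\theta$ extends.
\end{lemm}
\begin{proof}
The homomorphism $\pi_{1}(W) \to G$ defines a $G$-cover of $W$, which is bounded by $S$ and by tori. The stabilizer $H$ of one of these tori is the deck group of a covering of a torus. So, in suitable coordinates, $H$ acts on $S^{1} \times S^{1}$ by rotating the factors, and this action extends to $D^{2} \times S^{1}$. Glue $G \times_{H}(D^{2} \times S^{1})$ to the orbit of that torus, and do the same for every orbit.
\end{proof}

\begin{prop}\label{sylow}
If all Sylow subgroups of $G$ are abelian, then the action of $\theta:F \to G$ extends.
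\end{prop}
\begin{proof}
Let $f:R \to BG=K(G,1)$ induce $\theta$. Let $M_{0} \leq H_{2}(BG;\Z)$ be the subgroup generated by the classes of maps from tori.

Let $P$ be a Sylow subgroup of $G$. The composite $S/P \to R \to BG$ represents $[G:P]\,f_{*}[R]$. On fundamental groups it has abelian image, so it kills the commutator around each handle of $S/P$. As $BG$ is aspherical, the composite therefore factors, up to homotopy, through the map pinching $S/P$ to a wedge of tori. Hence $[G:P]\,f_{*}[R] \in M_{0}$.

The indices $[G:P]$ have greatest common divisor $1$, so $f_{*}[R] \in M_{0}$. By (F3), $f$ extends to a compact oriented $3$-manifold bounded by $R$ and by tori. Apply Lemma \ref{fill} to the component containing $R$.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{A counting condition for extending to a handlebody}

\begin{prop}\label{count}
If the action of $\theta:F \to G$ extends to a handlebody, then $R$ has a pants decomposition $\{\alpha_{1},\alpha_{2},\alpha_{3}\}$ such that the loops of $S$ lying over it span a subspace of $H_{1}(S;\Z_{2})$ of dimension at least $|G|+1$.
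\end{prop}
\begin{proof}
Let $V$ be the handlebody. Its universal cover is a thickened tree, so the boundary $\Omega$ of that cover is a connected planar surface covering $S$. Each element of $G$ extends to $V$, and hence lifts to $\Omega$. Thus $\Omega \to R$ is a Galois covering. Choose a hyperbolic metric on $R$ and lift it to $\Omega$.

Call a closed geodesic of $\Omega$ {\it tight} if its class in $H_{1}(\Omega;\Z_{2})$ is not in the span of the classes of strictly shorter loops.

\smallskip
{\it The tight geodesics span $H_{1}(\Omega;\Z_{2})$.} Suppose not. By (F1) and homotopy lifting, there is a shortest loop of $\Omega$ whose class is outside their span, and it is a closed geodesic. All shorter loops have their classes inside the span. So this geodesic is tight, a contradiction.

\smallskip
{\it The tight geodesics are simple and pairwise disjoint.} A geodesic that passes twice through a point is a sum of two shorter loops, so it is not tight. Suppose that two distinct tight geodesics $\gamma$ and $\gamma'$ meet. They cross transversally, and at least twice because $\Omega$ is planar. Two crossing points cut $\gamma$ into arcs $A,B$ and $\gamma'$ into arcs $A',B'$. By symmetry, we may assume that $A'$ is a shortest one of these four arcs. Then
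$$[\gamma]=[A \cup A']+[B \cup A'],$$
and neither loop on the right is longer than $\gamma$. Both loops have corners, so a homotopy makes both strictly shorter than $\gamma$. This contradicts the tightness of $\gamma$.

\smallskip
The deck group of $\Omega \to R$ permutes the tight geodesics and is transitive on each fiber. So a crossing or self-crossing of their images in $R$ would lift to one in $\Omega$. The images are therefore simple closed geodesics, any two of them equal or disjoint. By (F2), they are part of a pants decomposition $\{\alpha_{1},\alpha_{2},\alpha_{3}\}$.

Each tight geodesic covers a loop of $S$ lying over some $\alpha_{j}$. So the span of these loops contains the image of $H_{1}(\Omega;\Z_{2})$ in $H_{1}(S;\Z_{2})$. Finally, $V$ has $|G|+1$ meridians that are independent in $H_{1}(S;\Z_{2})$. They bound discs in $V$, so they lift to loops of $\Omega$, and their classes belong to that image.
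\end{proof}

We recover the part of \cite[Theorem 3]{Hidalgo} that is needed below.

\begin{coro}\label{odd}
If $|G|$ is odd and the action of $\theta:F \to G$ extends to a handlebody, then $\ker(\theta)$ contains an essential simple loop.
\end{coro}
\begin{proof}
Otherwise each $\theta(\alpha_{j})$ has order at least $3$. Then at most $3\cdot|G|/3=|G|$ loops lie over $\alpha_{1},\alpha_{2},\alpha_{3}$, and they cannot span a space of dimension $|G|+1$.
\end{proof}

\begin{rema}
We used only that each element of $G$ extends to some homeomorphism of $V$. In particular, the action on $V$ need not be smooth or tame.
\end{rema}

%%%%%%%%%%%%%%%%%
\section{Free actions which extend, but to no handlebody}\label{Sec:main}

\subsection{Hidalgo's theorem}

\begin{theo}[{\cite[Theorem 5]{Hidalgo}}]\label{main}
Let $G$ be a finite group of odd order with abelian Sylow subgroups, and let $\theta:F \to G$ be a surjective homomorphism with $\theta([x_{1},y_{1}]) \neq 1$. Set
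$$N=\bigcap_{\phi \in {\rm Aut}^{+}(F)} \phi(\ker(\theta)), \qquad G_{N}=F/N.$$
Then $G_{N}$ is finite, and its free action on the cover $S_{N}$ of $R$ defined by $N$ extends, but does not extend to a handlebody.
\end{theo}

\begin{coro}[{\cite[Corollary 3]{Hidalgo}}]\label{exist}
Some free orientation-preserving action of a finite group on a closed orientable surface extends, but does not extend to a handlebody.
\end{coro}
\begin{proof}
The non-abelian group of order $21$ has cyclic Sylow subgroups, and it is generated by two non-commuting elements $a,b$. Apply Theorem \ref{main} to $\theta:(x_{1},y_{1},x_{2},y_{2}) \mapsto (a,b,b,a)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Each $\phi(\ker(\theta))$ is the kernel of one of the finitely many homomorphisms $F \to G$. So $G_{N}$ embeds in a finite power of $G$, and hence it has odd order and abelian Sylow subgroups. By Proposition \ref{sylow}, its action extends.

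Suppose that it extends to a handlebody. By Corollary \ref{odd}, $N$ contains an essential simple loop. As $N$ is normal and ${\rm Aut}^{+}(F)$-invariant, (F2) shows that it contains $x_{1}$ or $[x_{1},y_{1}]$. In both cases $[x_{1},y_{1}] \in N \leq \ker(\theta)$, contrary to the hypothesis. \qed

%%%%%%%%%%%%%%%%%
\section{An explicit example}\label{Sec:example}
This section is not needed for Theorem \ref{main}. It gives a second proof of Corollary \ref{exist}, which does not use (F3).

Let $G$ be the central product of the dihedral group $\langle a,b\rangle$ of order $8$ and the quaternion group $\langle c,d\rangle$. Thus $|G|=32$, the elements $a,b$ commute with $c,d$, and
$$a^{2}=b^{2}=1, \qquad c^{2}=d^{2}=[a,b]=[c,d]=z,$$
where $z$ is central of order two. Define $\theta:F \to G$ by $(x_{1},y_{1},x_{2},y_{2}) \mapsto (a,b,c,d)$.

Then $\theta$ identifies $H_{1}(R;\Z_{2})$ with $G/\langle z\rangle$. Moreover, $[\theta(u),\theta(v)]=z^{u \cdot v}$, where $u \cdot v$ is the intersection number, because both sides are bilinear and they agree on the generators. This device is due to Livingston \cite[Section 3]{Livingston}. He used it with the other extraspecial group of order $32$ to obtain a kernel without essential simple loops.

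\begin{prop}\label{example}
This free action of $G$ on the surface of genus $33$ extends, but does not extend to a handlebody.
\end{prop}
\begin{proof}
{\it The action extends.} Let $T$ be a one-holed torus, based at a boundary point, with standard generators $x,y$ and boundary $[x,y]$. Form $W_{x}$ by drilling out of $T \times [0,1]$ a loop parallel to $x$ at level $1/2$. By van Kampen's theorem,
$$\pi_{1}(W_{x})=\langle x,y,m: [x,m]=1\rangle,$$
where $m$ is a meridian of the drilled loop. The standard generators are $(x,y)$ at the bottom and $(x,ym)$ at the top. So a homomorphism $\pi_{1}(W_{x}) \to G$ can take values $(u,v)$ at the bottom and $(u,vw)$ at the top, for any $w$ commuting with $u$. Likewise, drilling along $y$ gives a manifold $W_{y}$ that leads from $(u,v)$ to $(uw,v)$, for any $w$ commuting with $v$.

Stack $W_{x},W_{y},W_{x}$ and take $w=c,\ ad,\ b$ in turn, noting that $[ad,bc]=z^{2}=1$:
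$$(a,b) \longrightarrow (a,bc) \longrightarrow (d,bc) \longrightarrow (d,c).$$
The stack $W$ is bounded by three tori and by the double of $T$. Identify this double with $R$, so that $(x_{1},y_{1})$ is the bottom pair and $(y_{2},x_{2})$ is the top pair. Then $\theta$ factors through $\pi_{1}(W)$, and Lemma \ref{fill} applies.

\smallskip
{\it The action does not extend to a handlebody.} The elements outside $\langle z\rangle$ have order $2$ or $4$. Modulo $z$, those of order $2$ are $a$, $b$, $abc$, $abd$ and $abcd$, and no two of these five commute. In a pants decomposition of $R$, the non-dividing loops have distinct non-zero classes in $H_{1}(R;\Z_{2})$, and their images in $G$ commute. So at most one of these images has order $2$, and the others have order $4$.

If all three loops are non-dividing, then at most $16+8+8=32$ loops of $S$ lie over them.

Otherwise exactly one loop divides $R$. It is the commutator of two loops that cross once, so its image is $z$. Hence at most $16+16+8=40$ loops lie over the decomposition. The fundamental group of each pair of pants maps onto a group $\langle z,\theta(\alpha)\rangle$ of order $4$, where $\alpha$ is non-dividing. So these loops cut $S$ into $8+8$ pieces, whose boundaries give $15$ independent relations among them. They therefore span a space of dimension at most $25$.

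In both cases the dimension is less than $33$, so Proposition \ref{count} excludes a handlebody.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Final remark}
The last section of \cite{Hidalgo} asks how small a group can be if it has a free action, with quotient of genus two, that extends but not to a handlebody. The least order is $32$.

Indeed, Livingston \cite[Section 4]{Livingston} proved that every homomorphism from $F$ to a group of order less than $32$ kills an essential simple loop. It then kills a dividing one: if the loop is non-dividing, take its commutator with a simple loop that crosses it once. By \cite[Proposition 2(1)]{Hidalgo}, the action of a surjection that kills an essential dividing simple loop of $R$ extends to a handlebody. So no order below $32$ occurs, and Proposition \ref{example} shows that $32$ does.

%%%%%%%%%%%%%%%%%
\end{document}
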